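\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Rem}[Theorem]{Remark}
\newtheorem{Ex}[Theorem]{Example}
\numberwithin{equation}{section}

\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\X{\mathbb{X}}
\def\I{\mathbf{1}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\allowdisplaybreaks

\begin{document}

\title{Concentration inequalities\\ for the length of a minimal matching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $M_n$ be the length of a minimal matching of $n$ independent points with a common distribution on $[0,1]^d$, $d\ge2$. We show that $M_n$ has Gaussian tails on the scale $\sqrt d\,n^{1/2-1/d}$, whatever the distribution, and that this scale is optimal in $n$ and $d$. In the plane the bound does not depend on $n$. This removes the logarithmic losses in the inequalities of Rhee and Talagrand. For uniform points we also prove Feng's conjecture that the variance is at most an absolute constant times $n^{1-2/d}$. The tail bounds are derived from an inequality for Poisson functionals on a metric space.
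\end{abstract}

\section{Introduction}

Let $d\ge2$ and let $X_1,\ldots,X_n$ be independent random points with a common distribution on $[0,1]^d$. A {\em matching} is a collection $\pi$ of $\lfloor n/2\rfloor$ disjoint pairs of indices. The length of a {\em minimal matching} is
\begin{align*}
M_n:=\min_\pi\sum_{\{i,j\}\in\pi}|X_i-X_j|.
\end{align*}

Along with the travelling salesman tour and the minimal spanning tree, this is one of the classical problems of random Euclidean optimization; see \cite{Steele,Yukich}. Rhee and Talagrand \cite{RT} proved in 1989 that the length of the shortest tour through $n$ uniform points in the square has Gaussian tails, with constants that do not depend on $n$. Talagrand \cite{Tal} obtained the same for several other functionals. These arguments use that a point can be inserted at a local cost. A matching has no such property, since a new point changes the parity and may cause a long chain of rearrangements. Accordingly, the inequalities for matchings in \cite{Rhee} and \cite[Section 11.5]{Tal} lose powers of $\log n$. Recently Feng \cite{Feng} removed this loss at the level of the variance. He showed that $\Var(M_n)\le Cd\,n^{1-2/d}$ for uniform points, and he conjectured that the factor $d$ can be dropped. Gaussian fluctuations in planar optimization problems are the subject of \cite{Su}. Our concern here is with bounds that hold for every $n$ and every deviation.

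We will prove that
\begin{align}\label{e1.1}
\P(|M_n-\E[M_n]|\ge r)\le2\exp\Big(-\frac{r^2}{Cd\,n^{1-2/d}}\Big),\quad r\ge0,
\end{align}
where $C$ is an absolute constant. For $d=2$ this is the analogue for matchings of the theorem of Rhee and Talagrand, which to our knowledge had remained open. Our results go beyond the earlier bounds in three further respects. First, \eqref{e1.1} holds for every distribution, including singular and discrete ones. In this generality its dependence on $n$ and $d$ is optimal. Second, it extends to metric spaces and to all functionals that change by at most the distance between two points when both are added. Third, for uniform points we prove Feng's conjecture
\begin{align}\label{e1.2}
\Var(M_n)\le Cn^{1-2/d}.
\end{align}

The proof of \eqref{e1.1} takes up an idea of Gieringer and Last \cite{GL}. In the covariance and martingale representations of a Poisson functional (see also \cite{HP,Wu}), the difference operator is averaged over a fresh Poisson process. For the Boolean model they showed that this average has a deterministic bound, which improves exponentially with the fresh intensity. We find the same damping for matchings, where the fresh points absorb the parity defect. We refresh the process along a curve instead of thinning it uniformly. The low cost of close pairs and the encoding of parities along a path are also central in \cite{Feng}, and space-filling curves are used for the travelling salesman problem in \cite{Steele}. For \eqref{e1.2} we work with the covariance identity of the Laplacian instead.

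\section{Concentration of pair Lipschitz functionals}\label{spoisson}

Let $(\X,\rho)$ be a separable metric space and let $\mathbf N$ be the space of finite sums of Dirac measures on $\X$, with its usual $\sigma$-field. We write $|\mu|:=\mu(\X)$. Let $M(\mu)$ be the smallest total length of $\lfloor|\mu|/2\rfloor$ disjoint pairs of points of $\mu$, counted with multiplicity. For $f\colon\mathbf N\to\R$ we put $D_xf(\mu):=f(\mu+\delta_x)-f(\mu)$.

We call a measurable function $f\colon\mathbf N\to\R$ {\em pair Lipschitz} if
\begin{align}\label{pl}
|f(\mu+\delta_x+\delta_y)-f(\mu)|\le\rho(x,y),\quad\mu\in\mathbf N,\ x,y\in\X.
\end{align}
Then double points do not affect $f$, so that $f(\mu+\nu')=f(\mu+\nu+(\nu+\nu'))$. Adding the pairs of a minimal matching of $\nu+\nu'$ one at a time, we get
\begin{align}\label{pl2}
|f(\mu+\nu)-f(\mu+\nu')|\le M(\nu+\nu')\quad\text{if $|\nu|+|\nu'|$ is even}.
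\end{align}
In particular $|D_xf-D_yf|\le\rho(x,y)$. We say that $o\in\X$ is a {\em root} of $f$ if $D_of\equiv0$. In this case $|D_xf|\le\rho(x,o)$.

\begin{Lemma}\label{lM}
The function $M$ is pair Lipschitz.
\end{Lemma}
\begin{proof}
Adding the pair $\{x,y\}$ shows that $M(\mu+\delta_x+\delta_y)\le M(\mu)+\rho(x,y)$. Conversely, delete $x$, $y$ and their edges from a minimal matching of $\mu+\delta_x+\delta_y$. If $x$ and $y$ were matched to each other, or if one of them was unmatched, we are left with a matching of $\mu$. Otherwise we join their former partners $x',y'$ and use $\rho(x',y')\le\rho(x',x)+\rho(x,y)+\rho(y,y')$.
\end{proof}

The next lemma describes the damping of the difference operator by fresh points.

\begin{Lemma}\label{ldamp}
Let $f$ be pair Lipschitz with a root. Let $\xi$ be a Poisson process whose intensity measure $\lambda$ is a probability measure with bounded support. Then
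\begin{align*}
\big|\E[D_xf(\mu+\xi)]-e^{-2}D_xf(\mu)\big|\le(1-e^{-2})\int\rho(x,y)\,\lambda(dy),\quad\mu\in\mathbf N,\ x\in\X.
\end{align*}
\end{Lemma}
\begin{proof}
Let $\xi_t$ be the $t$-thinning of $\xi$ and put $u(t):=\E[D_xf(\mu+\xi_t)]$. Since $D_xf$ is bounded, we can differentiate the Poisson series term by term (see \cite[Chapter 19]{LP}) and obtain
\begin{align*}
u'(t)=\int\E[D_yD_xf(\mu+\xi_t)]\,\lambda(dy).
\end{align*}
For every $\nu\in\mathbf N$,
\begin{align*}
D_yD_xf(\nu)+2D_xf(\nu)=\big(f(\nu+\delta_x+\delta_y)-f(\nu)\big)+\big(f(\nu+\delta_x)-f(\nu+\delta_y)\big).
\end{align*}
Both brackets are bounded by $\rho(x,y)$ in absolute value. Hence $|u'+2u|\le2\int\rho(x,y)\,\lambda(dy)$. It remains to multiply by $e^{2(t-1)}$ and to integrate over $[0,1]$.
\end{proof}

\begin{Rem}\rm
In \cite{GL} the damping factor is the probability that no fresh grain covers a given point. Here it is $e^{-2}=\E[(-1)^{|\xi|}]$, the bias of the parity of the fresh process.
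\end{Rem}

Let $n\in\N$ and $p\in[2,\infty]$. A {\em $p$-chain} of length $n$ for a probability measure $\lambda$ on $\X$ consists of probability measures $\lambda_1,\ldots,\lambda_n$ with $n\lambda=\lambda_1+\cdots+\lambda_n$, Borel sets $C_j$ with $\lambda_j(C_j)=1$, and numbers $a_j\ge0$, not all zero, such that
\begin{align}\label{chain}
\diam(C_j\cup C_{j+1})\le a_j,\qquad M(\nu)\le a_j|\nu|^{1-1/p}\quad\text{if $\nu(\X\setminus C_j)=0$},
\end{align}
for $j=1,\ldots,n$. Here $C_{n+1}:=C_n$. The {\em scale} of the chain is
\begin{align*}
\sigma:=n^{1/2-1/p}\|a\|_p,
\end{align*}
where $\|a\|_p$ is the $p$-norm of $(a_1,\ldots,a_n)$.

\begin{Theorem}\label{tpoisson}
Assume that $\lambda$ has a $p$-chain of length $n$ and scale $\sigma$. Let $\eta$ be a Poisson process with intensity measure $n\lambda$, and let $f$ be pair Lipschitz with a root in $C_n$. Then $F:=f(\eta)$ satisfies
\begin{align*}
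\log\E\big[e^{s(F-\E[F])}\big]\le72\sigma^2s^2,\quad|s|\sigma\le\sqrt n/3.
\end{align*}
If $p=2$, this holds for all $s\in\R$.
\end{Theorem}
\begin{proof}
Write $\eta=\eta_1+\cdots+\eta_n$ with independent Poisson processes $\eta_j$ of intensity measure $\lambda_j$. The functions
\begin{align*}
f_j(\mu):=\E[f(\mu+\eta_{j+1}+\cdots+\eta_n)],\quad j=0,\ldots,n,
\end{align*}
are pair Lipschitz with the same root. We claim that
\begin{align}\label{bj}
|D_xf_j|\le b_j:=\sum_{k=j}^ne^{-2(k-j)}a_k,\quad x\in C_j.
\end{align}
For $j=n$ this holds because the root lies in $C_n$. Suppose it holds for $j+1$ and let $x\in C_j$. Then $|D_xf_{j+1}|\le b_{j+1}+a_j$, and Lemma \ref{ldamp} gives
\begin{align*}
|D_xf_j|\le e^{-2}(b_{j+1}+a_j)+(1-e^{-2})a_j=b_j.
\end{align*}
This proves \eqref{bj}.

Fix $j$ and $\mu$. Put $Y:=f_j(\mu+\eta_j)-f_j(\mu)$ and $N:=|\eta_j|$, a Poisson variable with mean one. By \eqref{pl}, \eqref{chain} and \eqref{bj},
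\begin{align*}
|Y|\le M(\eta_j)+b_j\I\{N\text{ odd}\}\le2b_jN^{1-1/p}.
\end{align*}
Let $u_j:=2|s|b_j$ and $\phi(z):=e^z-1-z$. If $u_j\le1$, then
\begin{align*}
\log\E\big[e^{s(Y-\E[Y])}\big]\le\E[\phi(sY)]\le\E[\phi(u_jN)]\le u_j^2\,\E[\phi(N)]\le4u_j^2.
\end{align*}
If $u_j>1$ and $p<\infty$, then Young's inequality gives $u_jN^{1-1/p}\le u_j^p+N$. The same logarithm is then at most $u_j+u_j^p+e-1\le4u_j^p$.

With $\mu=\eta_1+\cdots+\eta_{j-1}$ held fixed, $Y-\E[Y]$ is the $j$-th martingale difference of $F$. Hence
\begin{align}\label{sumu}
\log\E\big[e^{s(F-\E[F])}\big]\le4\sum_ju_j^2+4\sum_{j:u_j>1}u_j^p.
\end{align}
Since $\|b\|_p\le\|a\|_p/(1-e^{-2})$, we have $\|u\|_p\le3|s|\sigma n^{1/p-1/2}$. By H\"older's inequality, the first sum in \eqref{sumu} is at most $n^{1-2/p}\|u\|_p^2\le9s^2\sigma^2$. This settles the case $p=2$. If $|s|\sigma\le\sqrt n/3$, then $\|u\|_p\le n^{1/p}$. So the second sum is empty for $p=\infty$, and otherwise it is at most $\|u\|_p^p\le n^{1-2/p}\|u\|_p^2$.
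\end{proof}

\section{General samples}\label{ssample}

In this section we pass to a fixed number of points. We keep a $p$-chain of length $n$ and scale $\sigma$ for $\lambda$, and write $\zeta_m$ for the point process of $m$ independent points with distribution $\lambda$. Conditioning $\eta$ on $|\eta|=n$ would cost a factor $\sqrt n$. We avoid this by planting about $\sqrt n$ close pairs in the sample.

A {\em planted pair} consists of two points drawn independently from $\lambda_J$, where $J$ is uniform on $\{1,\ldots,n\}$. Let $\chi_k$ be the sum of $k$ independent planted pairs, independent of $\zeta_n$.

\begin{Lemma}\label{lplant}
For each measurable $g\colon\mathbf N\to[0,\infty)$ there is an integer $k\in[0,\sqrt n]$ such that
\begin{align*}
\E[g(\zeta_n+\chi_k)]\le e^3\,\E[g(\eta)^2]^{1/2}.
\end{align*}
\end{Lemma}
\begin{proof}
We generate $\zeta_{n+2k}$ by drawing $n+2k$ independent uniform labels in $\{1,\ldots,n\}$ and then a point from $\lambda_j$ for each label $j$. To generate $\zeta_n+\chi_k$, we first choose a uniform collection $\pi$ of $k$ disjoint pairs in $\{1,\ldots,n+2k\}$ and condition the labels to agree on each pair. The second label distribution has the density
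\begin{align*}
L=n^k\,\P_\pi(\text{the labels agree on each pair of $\pi$})
\end{align*}
with respect to the first. Let $\pi'$ be an independent copy of $\pi$. Let $c$ be the number of cycles of the multigraph $\pi\cup\pi'$, where a double edge counts as a cycle. Uniform labels agree on all its $2k$ edges with probability $n^{c-2k}$. Therefore $\E[L^2]=\E[n^c]$.

Given $\pi$, choose the pairs of $\pi'$ one after the other. A new pair closes a cycle only if it joins the two ends of a path that contains an edge of $\pi$. There are at most $k$ such pairs among at least $\binom{n+2}2\ge n^2/2$ choices. Hence $\E[L^2]\le(1+2k/n)^k\le e^2$ for $k\le\sqrt n$. The Cauchy--Schwarz inequality gives
\begin{align*}
\E[g(\zeta_n+\chi_k)]\le e\,\E[g(\zeta_{n+2k})^2]^{1/2}.
\end{align*}
For these $k$ we have
\begin{align*}
\P(|\eta|=n+2k)\ge\P(|\eta|=n)\,e^{-k(2k+1)/n}\ge e^{-4}n^{-1/2}.
\end{align*}
These probabilities add up to at least $e^{-4}$, so $\E[g(\zeta_{n+2k})^2]\le e^4\,\E[g(\eta)^2]$ for at least one of them.
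\end{proof}

\begin{Theorem}\label{tsample}
Assume that $\lambda$ has a $p$-chain of length $n$ and scale $\sigma$, and let $f$ be pair Lipschitz. Then $F:=f(\zeta_n)$ satisfies
\begin{align*}
\P(|F-\E[F]|\ge r)\le2\exp\Big(-\frac{r^2}{14000\,\sigma^2}\Big),\quad r\ge0.
\end{align*}
\end{Theorem}
\begin{proof}
Pick $o\in C_n$ and replace $f(\mu)$ by $f(\mu+\delta_o)$ whenever $|\mu|-n$ is odd. The new function is pair Lipschitz with root $o$, and $F$ is unchanged.

Let $m:=\E[f(\eta)]$ and $|s|\sigma\le\sqrt n/6$. Apply Lemma \ref{lplant} to $g=e^{s(f-m)}$. The expected total length of the planted pairs is at most $kn^{-1}\sum_ja_j\le\sigma$. So \eqref{pl}, Jensen's inequality and Theorem \ref{tpoisson} give
\begin{align*}
\E\big[e^{s(F-m)}\big]\le e^{|s|\sigma}\,\E[g(\zeta_n+\chi_k)]\le\exp(3+|s|\sigma+144s^2\sigma^2).
\end{align*}
By Jensen's inequality again,
\begin{align}\label{mgf}
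\E\big[e^{s(F-\E[F])}\big]\le\E\big[e^{s(F-m)}\big]\,\E\big[e^{-s(F-m)}\big]\le\exp(7+289s^2\sigma^2).
\end{align}

Next we bound the range of $F$. Take $2n$ points in $\bigcup_jC_j$, assign each to a set containing it, and let $N_j$ be the number assigned to $C_j$. Match within each set, and then match the leftover points in the order of their indices. By \eqref{chain} and H\"older's inequality, the total length is at most
\begin{align*}
\sum_ja_jN_j^{1-1/p}+\sum_ja_j\le3\|a\|_pn^{1-1/p}=3\sigma\sqrt n.
\end{align*}
Hence \eqref{pl2} shows that $|F-\E[F]|\le3\sigma\sqrt n$ almost surely. For $r\le3\sigma\sqrt n$ we may take $s=\pm r/(578\sigma^2)$ in \eqref{mgf}, which yields
\begin{align*}
\P(|F-\E[F]|\ge r)\le2e^7\exp\big(-r^2/(1156\sigma^2)\big).
\end{align*}
A probability is bounded by its twelfth root, and $(2e^7)^{1/12}<2$. The assertion follows.
\end{proof}

\begin{Ex}\rm
Suppose that $\X$ is partitioned into $q\le n$ cells of equal probability, which are the vertices of a connected graph. Assume that each cell, and each union of two adjacent cells, has diameter at most $\ell>0$. This is the diameter version of the assumption under which \cite{Feng} proves $\Var(M(\zeta_n))\le Cn\ell^2$. As shown there, the cells can be ordered so that consecutive cells have graph distance at most three. Cut the mass of $\lambda$, in this order, into $n$ equal parts. Two consecutive parts meet at most three consecutive cells, so we obtain an $\infty$-chain with $a_j=6\ell$. Theorem \ref{tsample} gives Gaussian tails on the scale $\ell\sqrt n$.
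\end{Ex}

\section{Euclidean matchings}\label{seuclid}

From now on $\X=W:=[0,1]^d$ with $d\ge2$, and $\rho$ is the Euclidean distance. The Hilbert curve (see \cite{Butz}) is a continuous surjection $\gamma\colon[0,1]\to W$ that maps each dyadic interval of length $2^{-dk}$ onto a cube of side $2^{-k}$. Consequently,
\begin{align}\label{holder}
|\gamma(s)-\gamma(t)|\le4\sqrt d\,|s-t|^{1/d}.
\end{align}

\begin{Theorem}\label{teuclid}
There is an absolute constant $C$ such that \eqref{e1.1} holds for all $n\in\N$, all $d\ge2$ and every distribution $\lambda$ on $W$. The same is true for every pair Lipschitz function of the sample.
\end{Theorem}
\begin{proof}
Let $\theta$ be the quantile function of $\min\{t:\gamma(t)=X_1\}$. Let $\lambda_j$ be the distribution of $\gamma(\theta(U))$, where $U$ is uniform on $((j-1)/n,j/n)$. Put $t_0:=0$, $t_j:=\theta(j/n)$ for $0<j<n$, and $t_n:=t_{n+1}:=1$. Define
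\begin{align*}
C_j:=\gamma([t_{j-1},t_j]),\qquad a_j:=4\sqrt d\,(t_{j+1}-t_{j-1})^{1/d}.
\end{align*}
The first condition in \eqref{chain} follows from \eqref{holder}. For the second, with $p=d$, match the points in the order in which $\gamma$ visits them during $[t_{j-1},t_j]$ and use H\"older's inequality. Since $\sum_j(t_{j+1}-t_{j-1})\le2$, we have found a $d$-chain with
\begin{align}\label{sigmad}
\sigma^2\le32d\,n^{1-2/d}.
\end{align}
Now apply Theorem \ref{tsample} and Lemma \ref{lM}.
\end{proof}

\begin{Cor}
There is an absolute constant $C$ such that every Poisson process $\eta$ on $[0,1]^2$ with finite intensity measure satisfies
\begin{align*}
\P(|M(\eta)-\E[M(\eta)]|\ge r)\le2e^{-r^2/C},\quad r\ge0.
\end{align*}
\end{Cor}
\begin{proof}
Let $o:=\gamma(1)$. Put $f(\mu):=M(\mu)$ for even $|\mu|$ and $f(\mu):=M(\mu+\delta_o)$ for odd $|\mu|$. Points at $o$ do not affect $f$, so we can add an atom at $o$ to make the total intensity a positive integer. Theorem \ref{tpoisson} with $p=2$ and \eqref{sigmad} give the assertion for $f(\eta)$. As $|f-M|\le\sqrt2$, it holds for $M(\eta)$ with a larger $C$.
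\end{proof}

The scale in \eqref{e1.1} cannot be improved. To see this we use that a ball of radius $t\sqrt d$ has volume at most $(5t)^d$.

\begin{Prop}\label{poptimal}
For all $n,d\ge2$ there is a distribution on $W$ for which $\Var(M_n)\ge(80\pi)^{-2}d\,n^{1-2/d}$.
\end{Prop}
\begin{proof}
Let each point be uniform with probability $t$ and equal to the origin otherwise. Let $N$ be the number of uniform points and put $m(t):=\E_t[M_n]$. Then $m(0)=0$ and
\begin{align*}
m'(t)=\frac{\Cov_t(M_n,N)}{t(1-t)}\le\Big(\frac{n\Var_t(M_n)}{t(1-t)}\Big)^{1/2}.
\end{align*}
Hence $m(1)\le\pi\sqrt n\max_t\Var_t(M_n)^{1/2}$. For $t=1$, a given point has a neighbour within distance $\sqrt d\,n^{-1/d}/10$ with probability at most $1/4$. So the expected number of matched points with a longer edge is at least $n-1-n/4\ge n/4$. This gives $m(1)\ge\sqrt d\,n^{1-1/d}/80$.
\end{proof}

\section{Uniform matchings}\label{suniform}

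In this section the points are uniform on $W$. In contrast with Proposition \ref{poptimal}, the factor $d$ can then be removed from the variance bound.

\begin{Theorem}\label{tuniform}
There is an absolute constant $C$ such that $\Var(M_n)\le Cn^{1-2/d}$ for all $n\in\N$ and $d\ge2$.
\end{Theorem}

The proof is given after three lemmas. It rests on the fact that the derivative of $M_n$ along a vector field only involves the increments of the field across the edges. We show that the edges are nearly as short as possible, which prevents them from favouring particular directions.

Put $\ell:=n^{-1/d}$. The symbols $\lesssim$, $\asymp$ and $O(\cdot)$ hide absolute constants, and $c>0$ is an absolute constant that may change from line to line. Matrices carry the Hilbert--Schmidt norm, and $\|\cdot\|$ is the $L^2$-norm over the relevant unit cube. A cube of side $s$ has Poincar\'e constant $s^2/\pi^2$ in every dimension. Since $|\nabla M_n|^2\le n$, this gives $\Var(M_n)\le n$. In view of this and Theorem \ref{teuclid}, we may assume that $d\ge8$ and that $\ell$ is below a small absolute constant. In particular $n\ge e^d$.

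We need a reference distribution for the edges. For $\tau\in(0,1]$ there is a unique positive continuous function $a=a_\tau$ on $[0,1]$ such that
\begin{align*}
q_\tau(s,t):=a(s)a(t)\,\tau^{-1/2}e^{-(s-t)^2/(2\tau)}
\end{align*}
satisfies $\int_0^1q_\tau(s,t)\,dt=1$ for all $s$. This is the symmetric case of the scaling theorem for positive continuous kernels; see \cite{KS}. The Gaussian kernel is positive definite, so $0\le q_\tau\le1$ as an operator on $L^2[0,1]$.

\begin{Lemma}\label{lkernel}
We have $a\asymp1$. The function $I(\tau):=\iint q_\tau\log q_\tau$ is continuous and equals $-\frac12\log\tau+O(1)$. The drift $b(s):=\int(t-s)q_\tau(s,t)\,dt$ satisfies
\begin{align}\label{drift}
\int|b|\lesssim\tau,\qquad\|b\varphi\|\lesssim\tau\|\varphi'\|\quad\text{for smooth $\varphi$ with $\varphi(0)=\varphi(1)=0$}.
\end{align}
\end{Lemma}
\begin{proof}
Write $q=q_\tau$. If $J\subset[0,1]$ is an interval of length $\sqrt\tau$, then $\iint_{J\times J}q\le\sqrt\tau$, so that $\int_Ja\lesssim\sqrt\tau$. The equation
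\begin{align*}
1/a(s)=\int a(t)\,\tau^{-1/2}e^{-(s-t)^2/(2\tau)}\,dt
\end{align*}
now gives first $a\gtrsim1$ and then $a\lesssim1$. It also shows that $a$ is smooth and that the $a_\tau$ are equicontinuous, locally in $\tau$. By uniqueness they depend continuously on $\tau$. The assertions on $I$ follow.

Differentiating $\int q(s,t)\,dt=1$ gives $(\log a)'=-b/\tau$. Integrating $\partial_tq(s,t)$ over $t$ then gives
\begin{align*}
b+qb=\tau\big(q(\cdot,0)-q(\cdot,1)\big).
\end{align*}
Let $\delta(s):=\min\{s,1-s\}$ and $\omega:=\exp(c\delta/\sq\tau)$. For small $c$, Schur's test shows that the operator $\omega q\omega^{-1}-q$ has norm at most $1/2$. Multiply the last display by $\omega^2b$, integrate, and use $q\ge0$. We obtain
\begin{align*}
\|\omega b\|\le2\tau\big\|\omega\,\big(q(\cdot,0)-q(\cdot,1)\big)\big\|\lesssim\tau^{3/4}.
\end{align*}
Now \eqref{drift} follows from $\|\omega^{-1}\|\lesssim\tau^{1/4}$ and $\varphi^2\le\delta\|\varphi'\|^2\lesssim\sqrt\tau\,\omega^2\|\varphi'\|^2$.
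\end{proof}

We fix $\tau$ with $dI(\tau)=\log n$, so that $\tau\asymp\ell^2$. Define
\begin{align*}
Q(x,y):=\prod_{k=1}^dq_\tau(x_k,y_k),\qquad R^2:=\iint|x-y|^2Q(x,y)\,dx\,dy\asymp d\ell^2.
\end{align*}
We also fix a measurable choice of a minimal matching, with edge lengths $l_1\ge l_2\ge\cdots$.

\begin{Lemma}\label{ledges}
We have $l_k\le8\sqrt d\,k^{-1/d}$ and $\E\big[\sum_k(l_k-R)_+^4\big]\lesssim n\ell^4$.
\end{Lemma}
\begin{proof}
Let $\Delta_i$ be the maximum, over all sets of $2i$ sample points, of the smallest distance within the set. This sequence is nonincreasing, and $\Delta_i\le4\sqrt d\,i^{-1/d}$ by \eqref{holder}. The $k$ longest edges form a minimal matching of their endpoints. Comparison with the greedy matching gives
\begin{align*}
l_1+\cdots+l_k\le\Delta_1+\cdots+\Delta_k.
\end{align*}
This implies the first assertion. By weak majorization, it is enough to prove the second with $\Delta_k$ in place of $l_k$.

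Choose $\tau'\asymp\tau$ with $I(\tau')\le I(\tau)-1$. For $j\in\{1,\ldots,d\}$ define $Q'$ like $Q$, but with $\tau'$ in the first $j$ coordinates. Under the distribution $Q'$, both $\log Q'(x,y)$ and $|x-y|^2/\tau$ are sums of $d$ independent variables, which are uniformly subexponential after centring. Their means are at most $\log n-j$ and $R^2/\tau+O(j)$. By Bernstein's inequality, outside a set of $Q'$-probability $2e^{-cj^2/d}$ we have
\begin{align*}
Q'(x,y)\le ne^{-j/2},\qquad|x-y|\le R_j:=R+C_1j\ell/\sqrt d,
\end{align*}
with an absolute constant $C_1\ge8$.

Put $\delta:=e^{j/4}/n$. Suppose that a Borel set $A\subset W$ satisfies $\vol(A\cap B(x,R_j))\le\delta$ for all $x\in A$. Since $Q'$ is positive definite and preserves constants,
\begin{align*}
\vol(A)^2\le\iint_{A\times A}Q'\le2e^{-cj^2/d}+e^{-j/4}.
\end{align*}
Thus $\vol(A)\le\varepsilon:=\min\{1,2e^{-cj^2/d}\}$, with a smaller $c$.

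We now argue in the manner of Kleitman and Winston \cite{KW}. Let $U_i:=W\setminus\bigcup_{l<i}B(X_l,R_j)$, and let $A_i$ be the set of $x\in U_i$ with $\vol(U_i\cap B(x,R_j))\le\delta$. Then $\vol(A_i)\le\varepsilon$. If $X_1,\ldots,X_k$ have mutual distances larger than $R_j$, then $X_i\in U_i$ for all $i\le k$, and hence $X_i\in A_i$ with at most $1/\delta$ exceptions. Let $N_j$ be the largest number of sample points with mutual distances larger than $R_j$. It follows that
\begin{align*}
\P(N_j\ge k)\le\binom nk2^k\varepsilon^{k-1/\delta}\le(2en\sqrt\varepsilon/k)^k,\quad k\ge2/\delta.
\end{align*}
Therefore $\E[N_j]\lesssim n\sqrt\varepsilon+1/\delta+1\lesssim ne^{-cj^2/d}$.

At most $N_j$ of the $\Delta_i$ exceed $R_j$. So for $t\le C_1\sqrt d\,\ell$ the expected number of $\Delta_i$ exceeding $R+t$ is $O(ne^{-ct^2/\ell^2})$. For larger $t$ this number is at most $n(4\sqrt d\,\ell/t)^d$. Integration against $4t^3\,dt$ gives $O(n\ell^4+n\ell^4d^22^{-d})$, as required.
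\end{proof}

We call a smooth vector field $v\colon\R^d\to\R^d$ {\em admissible} if it is $2$-periodic in each variable and if each component $v_k$ is odd in $x_k$ and even in the other variables. Then $v_k$ vanishes for $x_k\in\{0,1\}$. We write $\nabla v=(\partial_lv_k)_{k,l}$.

\begin{Lemma}\label{lstress}
Let $h\ge\sqrt d$ and let $v$ be admissible. Let $\pi$ be a symmetric measure on $W^2$ with total mass $\varepsilon$, density at most $e^hQ$, and marginal density at most one. Then
\begin{align*}
\int\big|(y-x)\cdot(v(y)-v(x))\big|\,\pi(dx,dy)\lesssim h\tau\sqrt\varepsilon\,\|\nabla v\|.
\end{align*}
\end{Lemma}
\begin{proof}
Let $\E_x$ denote integration against the probability density $Q(x,\cdot)$. This is a product of bounded perturbations of truncated Gaussian densities. By the Bakry--\'Emery criterion, the Holley--Stroock lemma and tensorization, it satisfies a logarithmic Sobolev inequality with constant $O(\tau)$. By \cite{BGL} there is hence an absolute constant $C_2$ such that
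\begin{align}\label{infconv}
\E_x\Big[\exp\inf_{y'\in W}\Big(g(y')+\frac{|y-y'|^2}{C_2\tau}\Big)\Big]\le\exp\E_x[g]
\end{align}
for all continuous $g$ on $W$. Let $L^2:=C_2h\tau$, and let $P$ denote convolution with the centred Gaussian distribution of variance $L^2$ in each coordinate. The field $w:=v-Pv$ is admissible. Fourier expansion gives $\|w\|\le L\|\nabla v\|$ and $\|\nabla w\|,\|\nabla Pv\|\le\|\nabla v\|$.

Let $\alpha$ be the marginal density of $\pi$. For any function $\Psi$ on $W^2$, H\"older's inequality and $h\ge2$ yield
\begin{align*}
\int|\Psi|\,d\pi\le e\int\alpha(x)^{1-1/h}\,\E_x[|\Psi|^h]^{1/h}\,dx\le e\sqrt\varepsilon\,[\Psi],
\end{align*}
where $[\Psi]^2:=\int\E_x[|\Psi|^h]^{2/h}\,dx$. As $\pi$ is symmetric, it suffices to show that $[\Psi_i]\lesssim h\tau\|\nabla v\|$ for
\begin{align*}
\Psi_1:=(y-x)\cdot w(x),\qquad\Psi_2:=(y-x)\cdot(Pv(y)-Pv(x)).
\end{align*}

Under $\E_x$ the coordinates of $y-x$ are independent and sub-Gaussian on the scale $\sqrt\tau$, with means $b(x_k)$. So \eqref{drift} gives
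\begin{align*}
[\Psi_1]\lesssim\sqrt{h\tau}\,\|w\|+\tau\sum_k\|\partial_kw_k\|\lesssim(h+\sqrt d)\,\tau\|\nabla v\|.
\end{align*}

For $\Psi_2$ we use the Gaussian case of the Harnack inequality of \cite{Wang},
\begin{align*}
|P\varphi(y'+z)|^2\le e^{|z|^2/L^2}P(|\varphi|^2)(y'),
\end{align*}
which follows from the Cauchy--Schwarz inequality. Fix $x,y,y'\in W$ and put $z:=y-y'$, $u:=y'-x$ and $V:=Pv(y')-Pv(x)$. Then
\begin{align*}
\Psi_2(x,y)=(u+z)\cdot\Big(V+\int_0^1P(\nabla v)(y'+tz)\,z\,dt\Big).
\end{align*}
Hence $|\Psi_2(x,y)|\le2e^{|z|^2/L^2}\Theta(x,y')$, where
\begin{align*}
\Theta(x,y'):=(|u|+L)|V|+L\,P\big(|(\nabla v)^Tu|^2\big)(y')^{1/2}+L^2P\big(|\nabla v|^2\big)(y')^{1/2}
\end{align*}
and $u$ is held fixed under $P$. Apply \eqref{infconv} to $g=h\log(\Theta(x,\cdot)+t)$ and let $t\downarrow0$. With Jensen's inequality this gives $\E_x[|\Psi_2|^h]^{1/h}\le2\E_x[\Theta]$. Since $\E_x[|u|^2]\lesssim d\tau$, we get
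\begin{align}\label{three}
[\Psi_2]^2\lesssim(d\tau+L^2)\E[|V|^2]+L^2\E\big[|\nabla v(y'+L\xi)^Tu|^2\big]+L^4\E\big[|\nabla v(y'+L\xi)|^2\big].
\end{align}
Here $(x,y')$ has distribution $Q$ and $\xi$ is an independent standard Gaussian vector.

As $a\asymp1$, we have $\iint(\varphi(s)-\varphi(t))^2q_\tau(s,t)\,ds\,dt\lesssim\tau\|\varphi'\|^2$. The copies $q^{(k)}$ of $q_\tau$ acting on the individual coordinates commute and lie between $0$ and $1$, so that $1-Q\le\sum_k(1-q^{(k)})$ as operators. Thus $\E[|V|^2]\lesssim\tau\|\nabla v\|^2$.

Fold $y'+L\xi$ into $W$ by reflections in the hyperplanes $x_k\in\mathbb Z$. Call the result $Z$, and let $\varepsilon_k=\pm1$ be the orientation of the folding in coordinate $k$. Then $Z$ is uniform on $W$, so the last expectation in \eqref{three} equals $\|\nabla v\|^2$. By admissibility,
\begin{align*}
|\nabla v(y'+L\xi)^Tu|=|\nabla v(Z)^T\tilde u|,\qquad\tilde u_k:=\varepsilon_ku_k.
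\end{align*}
Given $Z$, the $\tilde u_k$ are independent with second moments $O(\tau)$. By the reflection principle their means are $-\int p(Z_k,t)b(t)\,dt$, where $p\le1/L$ is the density at time $L^2$ of Brownian motion killed outside $[0,1]$. By \eqref{drift} these means are $O(\tau/L)$. The middle expectation in \eqref{three} is therefore $O(\tau+d\tau^2/L^2)\|\nabla v\|^2$. Since $d\le h^2$, each of the three terms in \eqref{three} is $O(h^2\tau^2)\|\nabla v\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tuniform}]
Write $X=(X_1,\ldots,X_n)$. Let $e_i$ be the unit vector pointing from the partner of $X_i$ to $X_i$, with $e_i:=0$ if $X_i$ is unmatched. Then $\nabla_iM_n=e_i$ almost everywhere.

Let $G$ be a cosine polynomial on $W^n$ which is symmetric in the $n$ points and satisfies $\|\Delta G\|\le1$. Orthogonality gives $\|\nabla^2G\|=\|\Delta G\|$, and hence
\begin{align}\label{hess}
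\|\nabla_1\nabla_1G\|^2\le\frac1n,\qquad\|\nabla_1\nabla_2G\|^2\le\frac1{n(n-1)}.
\end{align}
Integration by parts gives the covariance identity
\begin{align}\label{cov}
\Cov(M_n,-\Delta G(X))=\E\Big[\sum_ie_i\cdot\nabla_iG(X)\Big].
\end{align}
By the cosine expansion of $M_n$, the supremum of the left-hand side over all such $G$ is $\Var(M_n)^{1/2}$. So we have to bound \eqref{cov} by $O(\sqrt n\,\ell)$.

We first replace $\nabla G$ by a single vector field. Let $K\ge8$ be an absolute constant to be chosen below, and let $m$ be a power of two with $1/(2K\ell)<m\le1/(K\ell)$. Divide $W$ into $m^d\le nK^{-d}$ equal cubic cells. Given $X$, let $Y_1,\ldots,Y_n$ be independent, with $Y_i$ uniform in the cell of $X_i$. The field
\begin{align*}
v(z):=\nabla_1G(z,Y_2,\ldots,Y_n)
\end{align*}
is admissible, depends only on $Y$, and satisfies $\E[\|\nabla v\|^2]\le1/n$. We claim that
\begin{align}\label{field}
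\E\Big[\sum_i|\nabla_iG(X)-v(X_i)|^2\Big]\lesssim m^{-2}.
\end{align}
The Poincar\'e inequality on products of cells gives $\E[|\nabla G(X)-\nabla G(Y)|^2]\le m^{-2}$. It also gives $\E[|\nabla_1G(Y)-v(X_1)|^2]\le m^{-2}/n$. By symmetry it remains to show that $\E[|\nabla_2G(Y)-v(X_2)|^2]\lesssim m^{-2}/n$.

For this we note that, for every cell $A$ and every smooth $\varphi$ with mean zero on $W$,
\begin{align}\label{cell}
m^d\int_A|\varphi|^2\lesssim m^{d-2}\|\nabla\varphi\|^2.
\end{align}
Indeed, by the Poincar\'e inequality the averages of $\varphi$ over the dyadic cubes of sides $2^{-i}$ and $2^{1-i}$ containing $A$ differ by at most $2^{i(d-2)/2}\|\nabla\varphi\|$. Summing this geometric series and using the Poincar\'e inequality on $A$ proves \eqref{cell}.

Now write $\nabla_2G(x,z,Y_3,\ldots,Y_n)=g_0(z)+g_1(x,z)$, where $g_1$ has mean zero in $x$. By the symmetry of $G$,
\begin{align*}
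\nabla_2G(Y)-v(X_2)=\big(g_0(Y_2)-g_0(X_2)\big)+g_1(Y_1,Y_2)-g_1(Y_2,X_2).
\end{align*}
By the Poincar\'e inequality, \eqref{cell} and \eqref{hess}, the three terms have second moments $O(m^{-2}/n)$, $O(n^{-2})$ and $O(m^{d-2}/n^2)$. As $m^d\le n$, this proves \eqref{field}. Replacing $\nabla_iG(X)$ by $v(X_i)$ in \eqref{cov} thus costs $O(K\sqrt n\,\ell)$.

Given $Y$, the points $X_i$ are independent and uniform in their cells. Let $\beta(x)$ be $m^d$ times the number of points in the cell of $x$. Let $\kappa$ be the conditional intensity measure, given $Y$, of the ordered pairs of matched points. It is symmetric, its density is at most $\beta(x)\beta(y)$, and its marginal density is at most $\beta$. Moreover,
\begin{align}\label{stress}
\E\Big[\sum_ie_i\cdot v(X_i)\,\Big|\,Y\Big]=\frac12\int\frac{(y-x)\cdot(v(y)-v(x))}{|y-x|}\,\kappa(dx,dy).
\end{align}
Let $S$ be the set of pairs $(x,y)$ with
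\begin{align*}
\sqrt d\,\ell/K\le|x-y|\le K\sqrt d\,\ell,\qquad\beta(x)\le2n,\qquad\beta(y)\le2n.
\end{align*}

We first treat the complement of $S$. The expected number of edges that are too short is at most $n(5/K)^d$. By Lemma \ref{ledges}, at most $n(8/K)^d$ edges are too long. By Chebyshev's inequality, $\P(\beta(X_1)>2n)\le4K^{-d}$. Hence $\E[\kappa(S^c)]\lesssim n(8/K)^d$. We also have $\E[\beta(X_1)^4]\lesssim n^4$ and $\E[\sum_kl_k^4]\lesssim nd^2\ell^4$. H\"older's inequality gives
\begin{align*}
\E\Big[\int_{S^c}\beta(x)|x-y|^2\,\kappa(dx,dy)\Big]\lesssim n^2d\ell^2(8/K)^{d/4}.
\end{align*}
Let $g$ be $2^d$ times the Hardy--Littlewood maximal function of $|\nabla v|$. Comparing $v(x)$ and $v(y)$ with the average of $v$ over the ball with diameter $[x,y]$ yields the standard bound
\begin{align*}
|v(x)-v(y)|\le|x-y|\,(g(x)+g(y));
\end{align*}
see \cite{Haj}. The maximal theorem gives $\|g\|\le C_3^d\|\nabla v\|$ with an absolute constant $C_3$. Since $\int g(x)^2\beta(x)^{-1}\kappa(dx,dy)\le\|g\|^2$, the Cauchy--Schwarz inequality bounds the expected contribution of $S^c$ to \eqref{stress} by
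\begin{align*}
O\big(C_3^d\sqrt d\,(8/K)^{d/8}\sqrt n\,\ell\big).
\end{align*}
We fix $K$ so large that this is $O(\sqrt n\,\ell)$ for all $d$.

It remains to treat $S$. Put $A(x):=\sum_k(\log a(x_k)-\int\log a)$, so that $\E[A(X_1)^4]\lesssim d^2$. By the choice of $\tau$,
\begin{align*}
H(x,y):=\log\frac n{Q(x,y)}=\frac{|x-y|^2-R^2}{2\tau}-A(x)-A(y).
\end{align*}
On $S$ the positive part of the first term is $O(\sqrt d\,(|x-y|-R)_+/\ell)$. So Lemma \ref{ledges} shows that $\E[\int_SH_+^4\,d\kappa]\lesssim nd^2$.

Let $S_0:=S\cap\{H\le\sqrt d\}$ and $S_j:=S\cap\{2^{j-1}\sqrt d<H\le2^j\sqrt d\}$ for $j\ge1$. Let $\pi_j$ be the restriction of $\kappa/(2n)$ to $S_j$. Its mass $\varepsilon_j$ satisfies $\E[\varepsilon_j]\lesssim2^{-4j}$. Its marginal density is at most one, and its density is at most $2n=2e^HQ$. Thus Lemma \ref{lstress} applies with $h=2^{j+1}\sqrt d$. The expected contribution of $S_j$ to \eqref{stress} is therefore at most a constant times
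\begin{align*}
\frac n{\sqrt d\,\ell}\,2^j\sqrt d\,\tau\,\E\big[\sqrt{\varepsilon_j}\,\|\nabla v\|\big]\lesssim2^{-j}\sqrt n\,\ell.
\end{align*}
Summation over $j$ completes the proof.
\end{proof}

\begin{Rem}\rm
Theorem \ref{tuniform} concerns the variance only. We do not know whether the factor $d$ can also be removed from the tail bound \eqref{e1.1} for uniform points. Nor does our method cover arbitrary independent points with different distributions.
\end{Rem}

\end{document}
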